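\documentclass[envcountsame,orivec]{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\supp}{\mathit{supp}}
\newcommand{\rk}{\mathit{rk}}
\newcommand{\emit}{\mathit{em}}
\newcommand{\cl}{\mathit{cl}}
\newcommand{\spec}{\mathit{sp}}
\newcommand{\Rel}{\mathit{Rel}}
\newcommand{\Sym}{\mathit{Sym}}
\newcommand{\size}[1]{\|#1\|}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\rep}{\mathord{!}}
\newcommand{\steps}{\to^{*}}

\begin{document}

\title{Decidability of Structural Congruence for the $\pi$-Calculus
with Restriction and Replication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
This paper gives a decision procedure for Milner's structural congruence of
the $\pi$-calculus, in which replication obeys the single law
$\rep P \equiv P \mid \rep P$. Earlier procedures either add further laws or
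limit the way in which replication and restriction are combined, and the
general question was left open. We handle restriction as Tiu handles the
quantifier $\nabla$ in the logic $LG^\omega$: each part of a process is opened
separately with fresh names, and parts are compared up to a permutation of
those names. For a suitable choice of the names to be opened, this operation
is compatible with the unfolding of replications. We then prove a cancellation
theorem and a subformula property, which together reduce structural congruence
to linear algebra over the integers. The procedure takes time
$2^{O(n^2\log n)}$ on inputs of length $n$.
\end{abstract}

\section{Introduction}

This paper is concerned with the question of when two terms of the
$\pi$-calculus describe the same configuration of processes. Following the
chemical abstract machine of Berry and Boudol~\cite{berry92}, Milner defined
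reduction for the $\pi$-calculus modulo a relation $\equiv$, called
{\em structural congruence}, which rearranges a term until the partners of a
communication stand side by side~\cite{milner92,milner99}. It is generated by
the laws of a commutative monoid for parallel composition, by two laws for the
restriction binder,
\begin{equation}
\label{eq:nu}
\nu x.\nu y.P \equiv \nu y.\nu x.P
\qquad\qquad
\nu x.P \equiv P \quad \hbox{($x$ not free in $P$),}
\end{equation}
by scope extrusion, and by the law $\rep P \equiv P \mid \rep P$ for
replication. Since reduction is closed under $\equiv$, even checking a single
reduction step involves a test for structural congruence. Whether this test is
decidable is a long-standing question, studied in particular by Engelfriet and
Gelsema~\cite{eg99,eg04acta,eg04tr,eg07}; see also~\cite{srs13}. To our
knowledge it has not been answered. We show that structural congruence is
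decidable, in deterministic exponential time.

The difficulty lies in the interaction of replication with restriction. Let us
write $a$ for the process that sends an empty message on $a$ and stops, and
consider
$$
C_1 = \nu z.(\, \rep(a \mid z) \mid \rep(b \mid z) \,).
$$
We have $C_1 \mid a \equiv C_1 \mid b$: move $a$ into the scope of $z$, unfold
the second replication, and fold $a \mid z$ into the first. Thus one copy of a
replicated process may lie partly inside and partly outside a scope, and its
parts may be folded back by different replications. Symmetries of the bound
names give further equations. Consider
$$
C_2 = \nu x.\nu y.P_2, \qquad
P_2 = x \mid \rep(x \mid x) \mid \rep(y \mid y) \mid \rep(x \mid y \mid a).
$$
In $P_2 \mid a$, unfold $\rep(y \mid y)$ and then fold $x \mid y \mid a$. The
result is $P_2$ with $x$ and $y$ exchanged. Hence $C_2 \mid a \equiv C_2$,
although $P_2 \mid a \not\equiv P_2$. In general such scopes are nested inside
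replications, so that a derivation of $P \equiv Q$ may create any number of
them, each with its own names and its own unbounded contents.

Our starting point is the treatment of the quantifier $\nabla$ in Tiu's logic
$LG^\omega$~\cite{tiu08}, which builds on the notion of equivariance from
nominal logic~\cite{pitts03}. The two axioms that Tiu adds for $\nabla$ are the
laws (\ref{eq:nu}). He shows that they can be absorbed into the proof system. A
binder is opened with a constant that need only be fresh for the formula at
hand, the support of a formula replaces its list of local variables, and each
formula is identified up to its own permutation of constants. We apply this to
the connected parts of a process, which we call fragments. A fragment is opened
with fresh names, support determines which of its products leave its scope, and
two opened fragments are compared up to a permutation.

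This method needs an adjustment, because unfolding changes the number of bound
names of a fragment. We open only those bound names which occur in the
components of greatest nesting depth. Unfolding never creates such names, so a
fixed finite set of permutations suffices, and the other names are reached by
recursion. Two further results then give the procedure. A cancellation theorem
shows that $P \equiv Q$ holds exactly when $P$ and $Q$ can produce the same
species of fragments and the vector $P - Q$ lies in a certain subgroup of a free
abelian group. A subformula property, which takes the place of cut elimination,
shows that this subgroup can be computed from the syntactic parts of $P$ and $Q$.

\paragraph{Relation to earlier work}
Engelfriet and Gelsema proved decidability for two coarser congruences. The
first adds laws such as $\rep(P \mid Q) \equiv \rep P \mid \rep Q$ and
$\rep\rep P \equiv \rep P$~\cite{eg99}, and the second lies between that one and
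Milner's~\cite{eg04acta}. For Milner's congruence itself they proved
decidability for a subclass of processes, called replication
restricted~\cite{eg04tr}, and for the calculus without restriction~\cite{eg07}.
The idea of counting unfoldings by linear equations is theirs. The
decomposition of a process into connected parts is also
known~\cite{eg99,meyer09}, and we take the word ``fragment'' from Meyer.

Without replication, Khomenko and Meyer showed that the problem is equivalent
to graph isomorphism~\cite{km09}. Schmidt-Schau\ss, Rau and Sabel~\cite{srs13}
report an EXPSPACE lower bound in the presence of replication. For the
congruence studied here, such a bound and Theorem~\ref{thm:main} together would
imply that EXPTIME equals EXPSPACE. We have not re-examined their reduction, and
nothing below depends on it. We note, however, that the natural encoding of the
word problem for commutative semigroups, a standard source of
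EXPSPACE-hardness~\cite{mayr82}, is not faithful
(Example~\ref{ex:semigroup}). We do not determine the exact complexity of
structural congruence.

\paragraph{Outline of the paper}
Section~\ref{sec:calc} defines the calculus, its fragments and their openings.
Section~\ref{sec:unfold} describes the effect of unfolding on a fragment.
Section~\ref{sec:species} associates with each process a finite set of
fragments that represents everything the process can produce.
Section~\ref{sec:cancel} proves the cancellation theorem and
Section~\ref{sec:elim} the subformula property. The decision procedure is given
in Section~\ref{sec:dec}. In Section~\ref{sec:corr} we transfer it to the
calculus of Sangiorgi and Walker, and deduce that one-step reduction is
decidable.

\section{A calculus with restriction and replication}
\label{sec:calc}

We assume an infinite set of {\em names}, ranged over by $a,b,c,x,y,z$.
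Prefixes and processes are given by
$$
\alpha ::= \tau ~\big|~ \bar a\langle \vec b\rangle ~\big|~ a(\vec x)
\qquad\qquad
P ::= \nil ~\big|~ \textstyle\sum_{i=1}^{k}\alpha_i.P_i ~\big|~ \rep P
~\big|~ (P \mid P) ~\big|~ \nu x.P
$$
where $k \geq 1$. The input prefix binds the distinct names $\vec x$ in its
continuation, and $\nu x$ binds $x$. Terms are identified up to the renaming of
bound names and the order of summands. The {\em support} $\supp(P)$ is the set
of free names of $P$. We say that $P$ {\em avoids} a list of names if none of
them is in $\supp(P)$.

\begin{figure}
$$
P \mid \nil \equiv P
\qquad
P \mid Q \equiv Q \mid P
\qquad
(P \mid Q) \mid R \equiv P \mid (Q \mid R)
\qquad
\nu x.\nu y.P \equiv \nu y.\nu x.P
$$
$$
\nu x.P \equiv P
\quad\hbox{and}\quad
\nu x.(P \mid Q) \equiv P \mid \nu x.Q,
\qquad \hbox{if } x \notin \supp(P)
$$
$$
\rep P \equiv P \mid \rep P
$$
\caption{The laws of structural congruence}
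\label{fig:laws}
\end{figure}

\begin{definition}
{\em Structural congruence} $\equiv$ is the least congruence containing the
laws of Figure~\ref{fig:laws}. The least congruence containing all of them
except the last is written $\equiv_0$.
\end{definition}
The law $\nu x.P \equiv P$ is often stated only for $P = \nil$. The general
form then follows by scope extrusion.

Permutations of names are ranged over by $\sigma$, and their action on
processes is written $\sigma.P$. Both congruences are {\em equivariant}, that
is, preserved by this action, and $\sigma.P = P$ whenever $\sigma$ fixes each
name in $\supp(P)$. For a list $\vec a$ of distinct names, $\Sym(\vec a)$ is the
group of permutations that fix all names outside $\vec a$.

\begin{definition}
The {\em rank} of a process is defined by
$$
\rk(\nil) = 0, \qquad
\rk(P \mid Q) = \max(\rk(P),\rk(Q)), \qquad
\rk(\nu x.P) = \rk(P),
$$
$$
\rk(\rep P) = 1 + \rk(P), \qquad
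\rk(\textstyle\sum_i \alpha_i.P_i) = 1 + \max_i \rk(P_i).
$$
\end{definition}
The two sides of each law have the same support and the same rank, so both are
invariants of $\equiv$.

A {\em thread} is a sum or a replication. Let $\cong$ be $\equiv_0$ or $\equiv$.
Two replications $\rep P$ and $\rep Q$ {\em match modulo $\cong$} if $P \cong Q$.
Two sums match modulo $\cong$ if there is a bijection between their summands
such that, for corresponding summands $\alpha.P$ and $\beta.Q$, we have
$\alpha = \beta$ and $P \cong Q$ once the binders of the two prefixes are
renamed to the same fresh names. A sum never matches a replication.

A {\em standard form} is a process $\nu \vec x.(A_1 \mid \cdots \mid A_k)$,
$k \geq 0$, where the $A_i$ are threads and each of the distinct names $\vec x$
is in the support of some $A_i$. Every process is brought into a standard form,
within its $\equiv_0$-class, by moving to the front the restrictions that are
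not inside a thread and discarding vacuous restrictions and components $\nil$.
This does not alter the threads, except for renaming. The following lemma is
standard (cf.~\cite{eg99,km09}).

\begin{lemma}
\label{lm:std}
Two standard forms $\nu\vec x.(A_1 \mid \cdots \mid A_k)$ and
$\nu\vec y.(B_1 \mid \cdots \mid B_l)$, with $\vec x$ and $\vec y$ fresh, are
related by $\equiv_0$ if and only if there are a bijection from $\vec x$ to
$\vec y$ and a bijection between the threads such that each $A_i$, after
renaming, matches its partner modulo $\equiv_0$.
\end{lemma}
\begin{proof}
Write $P \approx Q$ if the standard forms of $P$ and $Q$ admit such bijections.
This is an equivalence relation contained in $\equiv_0$. It relates the two
sides of each law of $\equiv_0$, since they have the same standard form up to
the order of names and threads. It is preserved by parallel composition and
restriction, by combining or extending the bijections. It is preserved by
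replication and sums because it is contained in $\equiv_0$. So $\approx$ is a
congruence containing the laws, and it coincides with $\equiv_0$.
\qed
\end{proof}

Call two threads of a standard form $\nu\vec x.(A_1 \mid \cdots \mid A_k)$
adjacent if some name of $\vec x$ is in the support of both. The process is a
{\em fragment} if $k \geq 1$ and this graph is connected. There are three
{\em kinds} of fragments: a single sum, a single replication, and the
{\em restricted} fragments, in which $\vec x$ is not empty. Fragments are ranged
over by $C$, $D$ and $G$, and have rank at least $1$. Every process is
$\equiv_0$-congruent to the parallel composition of the fragments given by its
connected components, and by Lemma~\ref{lm:std} these are unique up to
$\equiv_0$ and order.

{\em From now on processes are taken modulo $\equiv_0$, and equality of
processes means $\equiv_0$.} A process is then a finite multiset of fragments.
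We write $P + Q$ for $P \mid Q$, and $kP$ for $k$ parallel copies of $P$. The
sign $+$ is never used for choice. Differences such as $P - Q$ are taken in the
free abelian group on the set of all fragments. For a finite set $K$ of
fragments, $\Int^K$ is the subgroup generated by $K$, and $\Nat^K$ is the set of
processes all of whose fragments are in $K$.

The {\em size} $\size{P}$ of a standard form is the number of its restricted
names plus the sizes of its threads. The size of $\rep P$ is $1 + \size{P}$, and
the size of a sum is the total size of its prefixes and continuations, where a
prefix counts one plus the number of names in it. By Lemma~\ref{lm:std} and
induction on rank, this is well defined modulo $\equiv_0$.

\begin{definition}
\label{def:open}
{\em Openings.}
Let $C = \nu\vec x.(A_1 \mid \cdots \mid A_k)$ be a restricted fragment. A name
of $\vec x$ is {\em principal} if it is in the support of some $A_i$ with
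$\rk(A_i) = \rk(C)$. Let $\vec a$ be a list of distinct names avoided by $C$,
with as many names as there are principal ones. An {\em opening} of $C$ at
$\vec a$ is a process obtained by deleting the binders of the principal names
and replacing those names bijectively by $\vec a$, without capture.
\end{definition}

\begin{lemma}
\label{lm:open}
Let $C$ be a restricted fragment.
\begin{enumerate}
\item The number of principal names of $C$ is positive and does not depend on
the standard form.
\item If $P$ is an opening of $C$ at $\vec a$, then the openings of $C$ at
$\vec a$ are exactly the processes $\sigma.P$ with $\sigma \in \Sym(\vec a)$.
\item For such a $P$ we have $C = \nu\vec a.P$, $\rk(P) = \rk(C)$ and
$\size{P} < \size{C}$, and no fragment of $P$ avoids $\vec a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every thread of $C$ contains a restricted name. If there is one thread, this is
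because the restrictions are not vacuous, and otherwise it follows from
connectedness. So there is a principal name. The bijections of
Lemma~\ref{lm:std} preserve the ranks and supports of threads, hence send
principal names to principal names. This proves (1) and (2). In (3), a fragment
of $P$ that avoided $\vec a$ would be a connected component of $C$ without a
principal name, which is impossible. The other claims are immediate.
\qed
\end{proof}

\section{Properties of unfolding}
\label{sec:unfold}

\begin{definition}
We write $P \to Q$, and speak of a {\em step}, if $Q$ is obtained from some term
representing $P$ by replacing one subterm $\rep R$ with $R \mid \rep R$. The
subterm may lie under any operators.
\end{definition}
The relation $\to$ is equivariant and is preserved by all operators. The
equivalence relation that it generates is $\equiv$.

\begin{lemma}
\label{lm:step}
{\em Steps.}
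Every step has the form $R + C \to R + C' + E$, where $C$ and $C'$ are fragments
of the same kind, support and rank, $\rk(E) < \rk(C)$, and $C \to C' + E$ in one
of the following ways:
\begin{enumerate}
\item $C$ is a sum, $C'$ results from a step in one continuation, and $E = \nil$.
\item $C = \rep P$ and $C' = \rep P'$, where $P \to P'$, and $E = \nil$.
\item $C = C' = \rep P$ and $E = P$.
\item $C$ is restricted, and for each opening $P$ of $C$ at a list $\vec a$
there is an opening $P'$ of $C'$ at $\vec a$ with $P \to P' + E$.
Moreover, $E$ avoids $\vec a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Bring the term in which the replacement is made into standard form. If the
replaced subterm lies properly inside a thread, that thread is changed into one
of the same support and rank. Otherwise the subterm is a thread $\rep R_0$. This
thread remains, and the threads of a standard form of $R_0$ are added, together
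with their own restricted names. The new threads have smaller rank than
$\rep R_0$, and the only old names they use are in $\supp(\rep R_0)$. In both
cases only the fragment $C$ containing the thread is affected. If $C$ is not
restricted, we are in one of the cases (1)--(3).

Suppose $C$ is restricted, and let $P$ be an opening at $\vec a$ obtained from
this standard form. The same replacement is a step of $P$. Write its result as
$P' + E$, where $E$ collects the fragments that avoid $\vec a$. The step from $C$
then leads to $\nu\vec a.(P' + E) = C' + E$, where $C' = \nu\vec a.P'$. The old
threads keep their supports, so by Lemma~\ref{lm:open}(3) they all lie in $P'$.
Thus $E$ consists of new threads, and $\rk(E) < \rk(C)$. In $C'$ the old threads
are connected as they were in $C$, and every fragment of $P'$ shares a name of
$\vec a$ with one of them. So $C'$ is a fragment, and it has the support and rank
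of $C$. Its threads of maximal rank are old ones, so its principal names are
$\vec a$ and $P'$ is an opening of it. For the other openings of $C$ at $\vec a$,
apply a permutation in $\Sym(\vec a)$, which fixes $E$.
\qed
\end{proof}

Whenever we write $C \to C' + E$ for a fragment $C$, we mean the decomposition
of Lemma~\ref{lm:step}. It is determined by the result of the step, since $C'$
is its only fragment of rank $\rk(C)$.

\begin{definition}
Let $\sim$ be the least equivalence relation on fragments such that $C \sim C'$
whenever $C \to C' + E$. Related fragments are {\em akin}, and the class $[C]$
is the {\em species} of $C$.
\end{definition}
Akin fragments have the same kind, support and rank and, if restricted, the same
number of principal names. They need not be congruent. For instance,
$\nu z.\rep(a \mid z)$ is akin to $\nu z.(z \mid \rep(a \mid z))$.

The next lemma is a Church--Rosser property. Its proof is an instance of the
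Z-property argument of Dehornoy and van Oostrom (see~\cite{oostrom21}).

\begin{lemma}
\label{lm:cr}
If $P \equiv Q$, then $P \steps T$ and $Q \steps T$ for some $T$.
\end{lemma}
\begin{proof}
Define $F$ on terms by $F(\rep P) = F(P) \mid \rep F(P)$, letting $F$ commute
with the other operators. It preserves supports and sends each instance of a law
of $\equiv_0$ to an instance of the same law, so it is well defined on
processes. By induction on terms, $P \steps F(P)$. We claim that
$$
P \to Q \quad\hbox{implies}\quad Q \steps F(P) \steps F(Q).
$$
The proof is by induction on the depth of the replaced subterm. If $P = \rep R$
and $Q = R \mid \rep R$, then $Q \steps F(R) \mid \rep F(R) = F(P)$, and one more
step gives $F(Q)$. If $P = \rep R$ and $Q = \rep R'$ with $R \to R'$, then the
induction hypothesis gives $Q \steps \rep F(R) \to F(P) \steps F(Q)$. For the
other operators, use the induction hypothesis in the argument that changes and
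$R \steps F(R)$ in the others.

By the claim, $F$ preserves $\steps$. Now suppose $Q \steps F^k(P)$. If
$Q' \to Q$ then $Q' \steps F^k(P)$, and if $Q \to Q'$ then
$Q' \steps F(Q) \steps F^{k+1}(P)$. So every $Q \equiv P$ satisfies
$Q \steps F^k(P)$ for some $k$, and we take $T = F^k(P)$.
\qed
\end{proof}

The following lemma is the reason for opening only the principal names. A single
permutation of them accounts for all the renamings made in a derivation, however
many other names the derivation creates.

\begin{lemma}
\label{lm:inv}
{\em Inversion.}
Let $C$ and $C'$ be fragments of rank $r$, let $U$ and $V$ be processes of rank
less than $r$, and suppose $C + U \equiv C' + V$. Then $C \sim C'$, and the
following hold.
\begin{enumerate}
\item If $C$ and $C'$ are sums, they match modulo $\equiv$.
\item If $C = \rep P$ and $C' = \rep P'$, then $P \equiv P'$ and
$U + kP \equiv V + lP$ for some $k,l \in \Nat$.
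\item If $C$ and $C'$ are restricted, with openings $P$ and $P'$ at a list
$\vec a$ avoided by $C + U$, then $P + U \equiv \sigma.P' + V$ for some
$\sigma \in \Sym(\vec a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a chain of steps, each forwards or backwards, from $C + U$ to $C' + V$. All
its members have rank $r$ and the same support. By Lemma~\ref{lm:step}, a step
between processes of rank $r$ preserves the number of fragments of rank $r$. So
the members have the form $C_i + U_i$, $0 \leq i \leq m$, with $C_i$ a fragment
of rank $r$ and $\rk(U_i) < r$. At each link, either $C_i = C_{i+1}$ and
$U_i \equiv U_{i+1}$, or the step acts on $C_i$ or on $C_{i+1}$. In particular
$C \sim C'$.

In (1), a step on the sum replaces one continuation by a congruent one, and
matching modulo $\equiv$ is transitive.

In (2), write $C_i = \rep P_i$. Then $P_i \equiv P$ for all $i$. At each link
either $U_i \equiv U_{i+1}$, or one of the two is the other plus a copy of $P_i$.
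By induction on $i$, there are $k$ and $l$ with $U + kP \equiv U_i + lP$.

In (3), we construct openings $P_i$ of $C_i$ at $\vec a$ such that
$P + U \equiv P_i + U_i$, starting from $P_0 = P$. If the step acts on $U_i$ or
$U_{i+1}$, put $P_{i+1} = P_i$. If it is $C_i \to C_{i+1} + E$, then
Lemma~\ref{lm:step}(4) provides $P_{i+1}$. If it is $C_{i+1} \to C_i + E$, take
any opening $Q$ of $C_{i+1}$ at $\vec a$. Then $Q \to Q' + E$ for an opening $Q'$
of $C_i$, and $P_i = \sigma.Q'$ for some $\sigma \in \Sym(\vec a)$. Since $E$
avoids $\vec a$, equivariance gives $\sigma.Q \to P_i + E$, and we put
$P_{i+1} = \sigma.Q$. Finally, $P_m$ and $P'$ are both openings of $C'$, so
Lemma~\ref{lm:open}(2) applies.
\qed
\end{proof}

\section{Emissions and species}
\label{sec:species}

A process may unfold into processes with infinitely many different fragments. We
now show that these belong to finitely many species, representatives of which
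can be read off the syntax.

\begin{definition}
\label{def:em}
The set $\emit(C)$ of {\em emissions} of a fragment and the {\em closure}
$\cl(P)$ of a process are defined by recursion on size:
\begin{enumerate}
\item $\cl(P)$ is the union of the sets $\{C\} \cup \emit(C)$ over the fragments
$C$ of $P$.
\item If $C$ is a sum, then $\emit(C) = \emptyset$.
\item $\emit(\rep P) = \cl(P)$.
\item If $C$ is restricted, with an opening $P$ at $\vec a$, then $\emit(C)$ is
the set of members of $\cl(P)$ that avoid $\vec a$.
\end{enumerate}
We write $\spec(P)$ for the set of species of the members of $\cl(P)$.
\end{definition}

\begin{lemma}
\label{lm:em}
The sets $\emit(C)$ and $\cl(P)$ do not depend on the choice of openings and are
equivariant. The set $\cl(P)$ has at most $\size{P}$ members, and their supports
are contained in $\supp(P)$. If $D \in \emit(C)$, then $\rk(D) < \rk(C)$,
$\size{D} < \size{C}$ and $\cl(D) \subseteq \emit(C)$.
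\end{lemma}
\begin{proof}
By simultaneous induction on size. Only clause (4) needs an argument. The
fragments selected there have supports contained in $\supp(C)$. Two openings of
$C$ differ by a permutation that fixes each name of $\supp(C)$ and carries the
names of one list onto those of the other. By the induction hypothesis it carries
one selected set onto the other, and it fixes every selected fragment. So the two
sets are equal, and equivariance follows. A selected $D$ is not a fragment of
$P$, by Lemma~\ref{lm:open}(3). Hence $D \in \emit(G)$ for a fragment $G$ of $P$,
and $D$ has smaller rank and size than $G$, and so than $C$. Finally,
$\cl(D) \subseteq \emit(G) \subseteq \cl(P)$, and the members of $\cl(D)$ avoid
$\vec a$ because $D$ does.
\qed
\end{proof}

A finite set $K$ of fragments is {\em closed} if $\emit(C) \subseteq K$ for all
$C \in K$. By Lemma~\ref{lm:em}, the sets $\emit(C)$ and $\cl(P)$, and finite
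unions of them, are closed.

\begin{lemma}
\label{lm:sp}
If $C \to C' + E$, then $\spec(C') = \spec(C) \supseteq \spec(E)$. Consequently,
$C \sim D$ implies $\spec(C) = \spec(D)$, and $P \equiv Q$ implies
$\spec(P) = \spec(Q)$.
\end{lemma}
\begin{proof}
By induction on $\size{C}$, following the cases of Lemma~\ref{lm:step}. We always
have $[C] = [C']$, which settles case (1). In case (2), the induction hypothesis,
applied to the fragment of $P$ on which the step acts, gives
$\spec(P) = \spec(P')$. In case (3), $\cl(E) = \emit(C)$.

In case (4), the step $P \to P' + E$ acts on a fragment $G$ of $P$, say
$P = R + G$ and $G \to G' + E_0$. Neither $G'$ nor any fragment of $R$ avoids
$\vec a$. So $E_0 = E_1 + E$ and $P' = R + G' + E_1$ for some $E_1$. By the
induction hypothesis, $\spec(G') = \spec(G) \supseteq \spec(E_0)$, and therefore
$\spec(P') = \spec(P) \supseteq \spec(E)$. Akin fragments have the same support,
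so we can restrict these three sets to the species that avoid $\vec a$. The first
two become the sets of species of $\emit(C')$ and of $\emit(C)$, and the third is
unchanged.
\qed
\end{proof}

\begin{definition}
A fragment $C$ {\em supplies} a fragment $D$ if $D$ is akin to a member of
$\emit(C)$. A process $P$ supplies a process $U$ if every fragment of $U$ is
supplied by some fragment of $P$.
\end{definition}
Equivalently, $C$ supplies $D$ if $[D] \in \spec(C)$ and $\rk(D) < \rk(C)$. By
Lemma~\ref{lm:sp}, this depends only on the species of $C$ and $D$, and $C$
supplies $E$ whenever $C \to C' + E$.

\begin{lemma}
\label{lm:offset}
If $D \sim C$, then $D + U \equiv C + V$ for some $U,V \in \Nat^{\emit(C)}$.
\end{lemma}
\begin{proof}
By induction on $\rk(C)$. We first find $U$ and $V$ that are supplied by $C$,
following a chain that witnesses $C \sim D$. For $D = C$ take $U = V = \nil$.
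Suppose $D + U \equiv C + V$. If $D \to D' + E$, then
$D' + (E + U) \equiv C + V$. If $D' \to D + E$, then $D' + U \equiv C + (V + E)$.
In both cases $C$ supplies $E$.

Now consider an occurrence in $U$ or $V$ of a fragment $G \notin \emit(C)$. It is
akin to some $G_0 \in \emit(C)$, and the induction hypothesis gives
$G + U_0 \equiv G_0 + V_0$ with
$U_0, V_0 \in \Nat^{\emit(G_0)} \subseteq \Nat^{\emit(C)}$. Add $U_0$ to both $U$
and $V$, and replace $G + U_0$ by $G_0 + V_0$ on the side where $G$ occurs. This
removes one occurrence of a fragment outside $\emit(C)$ and introduces none, so
we can repeat it until none is left.
\qed
\end{proof}

\begin{lemma}
\label{lm:supply}
If a fragment $C$ supplies a fragment $D$, then $C \equiv R + D$ for some $R$.
\end{lemma}
\begin{proof}
We first show, by induction on $\size{C}$, that for each
$U \in \Nat^{\emit(C)}$ there is an $R$ with $C \equiv R + U$.
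\begin{itemize}
\item If $C$ is a sum, then $U = \nil$.
\item Suppose $C = \rep P$. Each $G \in \cl(P)$ satisfies $P \equiv R_G + G$ for
some $R_G$, either because it is a fragment of $P$ or by the induction
hypothesis. If $U$ has $k$ fragments, we use $C \equiv C + kP$ and extract one of
them from each copy of $P$.
\item Suppose $C$ has an opening $P$ at $\vec a$. Each fragment of $U$ is an
emission of some fragment of $P$. Distribute $U$ accordingly among the fragments
of $P$ and apply the induction hypothesis to each. This gives $P \equiv R + U$.
Since $U$ avoids $\vec a$, we get $C \equiv (\nu\vec a.R) + U$.
\end{itemize}
Now let $D \sim G \in \emit(C)$. By Lemma~\ref{lm:offset}, $D + U \equiv G + V$
with $G + V \in \Nat^{\emit(C)}$. Hence $C \equiv R + G + V \equiv (R + U) + D$
for some $R$.
\qed
\end{proof}

\section{Cancellation}
\label{sec:cancel}

Parallel composition is not cancellative modulo $\equiv$, since
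$a + \rep a \equiv \nil + \rep a$. The next theorem says that a factor can be
cancelled if it contributes no new species.

\begin{theorem}
\label{thm:cancel}
If $P + R \equiv Q + R$ and $\spec(R) \subseteq \spec(P)$, then $P \equiv Q$.
\end{theorem}
\begin{proof}
We first prove the theorem under the stronger assumption that $P$ supplies $R$,
and then in general. Both assumptions persist when fragments are added to $P$. So
in both parts we can cancel the fragments of $R$ one at a time, and assume that
$R$ is a single fragment $D$.

By Lemma~\ref{lm:cr}, $P + D$ and $Q + D$ unfold to a common process. Each step
acts on a single fragment, so there are unfoldings $P \steps P'$, $Q \steps Q'$,
$D \steps D_1 + E_1$ and $D \steps D_2 + E_2$ such that, as multisets,
\begin{equation}
\label{eq:common}
P' + D_1 + E_1 = Q' + D_2 + E_2.
\end{equation}
By Lemmas~\ref{lm:step} and~\ref{lm:sp}, we may take $D_1$ and $D_2$ to be
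fragments akin to $D$, and $E_1$ and $E_2$ to be supplied by $D$. Also, each
fragment of $P$ is akin to a fragment of $P'$.

\smallskip\noindent
{\em Part 1: $P$ supplies $D$.}
Some fragment $G$ of $P'$ supplies $D$. Its rank exceeds that of $D_2 + E_2$, so
by (\ref{eq:common}) it is also a fragment of $Q'$. Write $P' = P_0 + G$ and
$Q' = Q_0 + G$. Removing $G$ from both sides of (\ref{eq:common}) shows that
$P_0 + D \equiv Q_0 + D$. By Lemma~\ref{lm:supply}, $G \equiv R_0 + D$ for some
$R_0$. Therefore
$$
P \equiv P_0 + D + R_0 \equiv Q_0 + D + R_0 \equiv Q.
$$

\smallskip\noindent
{\em Part 2: the general case.}
Since $[D] \in \spec(P)$, either Part 1 applies or $D$ is akin to a fragment of
$P$, and hence to a fragment $G$ of $P'$. In the latter case $P'$ supplies
everything that $D$ supplies. By Part 1, it is enough to find a process $W$
supplied by $D$ such that $P' + W \equiv Q' + W$.

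Suppose $D_1 \neq D_2$. Since $E_1$ and $E_2$ have smaller rank than $D$,
equation (\ref{eq:common}) gives $P' = P_0 + D_2$ and $Q' = Q_0 + D_1$ with
$P_0 + E_1 = Q_0 + E_2$. We take $W = E_1 + E_2$, for
$$
P' + W = (P_0 + E_1) + (D_2 + E_2) \equiv (Q_0 + E_2) + (D_1 + E_1) = Q' + W.
$$

Suppose $D_1 = D_2$. Then $P' + E_1 = Q' + E_2$ and
$D_1 + E_1 \equiv D_1 + E_2$. By Lemma~\ref{lm:offset}, $G + U \equiv D_1 + V$
with $U,V \in \Nat^{\emit(D_1)}$. It follows that
$G + U + E_1 \equiv G + U + E_2$. We take $W = U + E_2$. As $G$ is a fragment of
$P'$,
$$
P' + W \equiv P' + U + E_1 = Q' + W. \eqno{\squareforqed}
$$
\end{proof}

\begin{example}
\label{ex:semigroup}
One might try to express the semigroup equation $ac = bc$ by the process
$C = \nu z.(\rep(a \mid c \mid z) \mid \rep(b \mid c \mid z))$. Indeed
$C \mid a \mid c \equiv C \mid b \mid c$. But $C$ supplies $c$, so also
$C \mid a \equiv C \mid b$. This can be checked directly, by unfolding the second
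replication and folding the first. In the semigroup, $a = b$ does not follow.
\end{example}

\begin{definition}
For a closed set $K$, let
$$
\Lambda(K) = \{\, U - V ~:~ U,V \in \Nat^K \hbox{ and } U \equiv V \,\}.
$$
\end{definition}
Since $\equiv$ is a congruence, $\Lambda(K)$ is a subgroup of $\Int^K$.

\begin{corollary}
\label{cor:linear}
Let $K$ be closed and let $P,Q \in \Nat^K$. If the species of every member of $K$
is in $\spec(P)$, then $P \equiv Q$ if and only if $P - Q \in \Lambda(K)$. In
particular, for all processes $P$ and $Q$,
$$
P \equiv Q \quad\hbox{if and only if}\quad
\spec(P) = \spec(Q) \hbox{ and } P - Q \in \Lambda(\cl(P) \cup \cl(Q)).
$$
\end{corollary}
\begin{proof}
Suppose $P - Q = U - V$, where $U,V \in \Nat^K$ and $U \equiv V$. Then
$P + V = Q + U \equiv Q + V$. Since $K$ is closed, $\spec(V) \subseteq \spec(P)$,
and Theorem~\ref{thm:cancel} gives $P \equiv Q$. The converse holds by
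definition. The second statement follows from the first and Lemma~\ref{lm:sp}.
\qed
\end{proof}

\section{Elimination of intermediate fragments}
\label{sec:elim}

The group $\Lambda(K)$ is defined through derivations that may pass through
infinitely many fragments outside $K$. We show that it is generated by equations
each of which concerns two members of $K$ and their emissions. We then reduce
these equations to groups $\Lambda(K')$, for sets $K'$ of smaller fragments.

\begin{definition}
Let $C$ and $C'$ be fragments and let $H = \emit(C) \cup \emit(C')$. If
$C \sim C'$, the set of {\em local relations} between them is
$$
\Rel(C,C') = \{\, (C + U) - (C' + V) ~:~
U,V \in \Nat^H \hbox{ and } C + U \equiv C' + V \,\}.
$$
Otherwise $\Rel(C,C') = \emptyset$.
\end{definition}
By Lemma~\ref{lm:offset}, $C \sim C'$ if and only if $\Rel(C,C')$ is not empty.

\begin{theorem}
\label{thm:local}
For every closed set $K$, the group $\Lambda(K)$ is generated by the sets
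$\Rel(C,C')$ with $C,C' \in K$.
\end{theorem}
\begin{proof}
Let $L$ be the group generated by these sets. Clearly $L \subseteq \Lambda(K)$.
For the converse we construct an invariant of $\equiv$ with values in $\Int^K/L$.

Let $D$ be a fragment akin to some $C \in K$. By Lemma~\ref{lm:offset}, there are
$U,V \in \Nat^{\emit(C)}$ with $D + U \equiv C + V$. Let $\rho(D)$ be the class of
$C + V - U$ modulo $L$. This does not depend on the choices. If $C',U',V'$ is
another choice, then
$$
C + V + U' \equiv D + U + U' \equiv C' + V' + U,
$$
so the difference of $C + V - U$ and $C' + V' - U'$ is in $\Rel(C,C')$. In
particular, if $D \in K$, then $\rho(D)$ is the class of $D$. Extend $\rho$
additively to the processes whose fragments are all akin to members of $K$.

We claim that $\rho$ is preserved by steps. Let $D \to D' + E$, where
$D \sim C \in K$, and let $E = G_1 + \cdots + G_k$ be the decomposition of $E$
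into fragments. Since $C$ supplies $E$, each $G_j$ is akin to some
$C_j \in \emit(C) \subseteq K$. By Lemma~\ref{lm:offset},
$$
D + U \equiv C + V, \qquad D' + U' \equiv C + V', \qquad
G_j + U_j \equiv C_j + V_j,
$$
where $U,V,U',V' \in \Nat^{\emit(C)}$ and
$U_j,V_j \in \Nat^{\emit(C_j)} \subseteq \Nat^{\emit(C)}$. Put
$X = U_1 + \cdots + U_k$ and $Y = (C_1 + V_1) + \cdots + (C_k + V_k)$. Then
$E + X \equiv Y$, and $\rho(E)$ is the class of $Y - X$. We have
$$
C + V + U' + X \equiv D + U + U' + X \equiv D' + U' + U + E + X
\equiv C + V' + U + Y.
$$
The difference of the two ends is therefore in $\Rel(C,C)$. It equals
$$
(C + V - U) - (C + V' - U') - (Y - X),
$$
so $\rho(D) = \rho(D') + \rho(E)$, as claimed.

Now let $P \equiv Q$ with $P,Q \in \Nat^K$. Since $K$ is closed,
Lemma~\ref{lm:sp} shows that $\rho$ is defined on every member of a chain of
steps between $P$ and $Q$. Hence $\rho(P) = \rho(Q)$, that is, $P - Q \in L$.
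\qed
\end{proof}

Fragments of different kinds, and restricted fragments with different numbers of
principal names, are not akin. The next lemma covers all other pairs.

\begin{lemma}
\label{lm:rel}
Let $C$ and $C'$ be fragments and let $H = \emit(C) \cup \emit(C')$.
\begin{enumerate}
\item Suppose $C$ and $C'$ are sums. Then $C \sim C'$ if and only if they match
modulo $\equiv$, and in that case $\Rel(C,C') = \{C - C'\}$.
\item Suppose $C = \rep P$ and $C' = \rep P'$. Then $C \sim C'$ if and only if
$P \equiv P'$, and in that case $\Rel(C,C')$ generates the same group as
$\{C - C',\, P\} \cup \Lambda(H)$.
\item Suppose $C$ and $C'$ have openings $P$ and $P'$ at the same list $\vec a$.
For $\sigma \in \Sym(\vec a)$, let $K_\sigma = \cl(P) \cup \cl(\sigma.P')$. Then
$\Rel(C,C')$ is the union, over those $\sigma$ for which
$\spec(P) = \spec(\sigma.P')$, of the sets
$$
S_\sigma = \{\, C - C' + w ~:~ w \in \Int^H \hbox{ and }
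P - \sigma.P' + w \in \Lambda(K_\sigma) \,\}.
$$
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) and (2), the stated condition implies $C \equiv C'$, and so $C \sim C'$ by
Lemma~\ref{lm:inv}. Conversely, $C \sim C'$ implies the condition, by
Lemmas~\ref{lm:offset} and~\ref{lm:inv}. In (1) the set $H$ is empty, so nothing
remains to be shown.

In (2), suppose $P \equiv P'$. The set $\Rel(C,C')$ contains $C - C'$ and
$C - C' + P$, and it contains $C - C' + w$ for every $w \in \Lambda(H)$. So the
group it generates contains the listed elements. Conversely, let
$C + U \equiv C' + V$ with $U,V \in \Nat^H$. By Lemma~\ref{lm:inv}(2),
$U + kP \equiv V + lP$ for some $k$ and $l$. Since $P \in \Nat^H$, this gives
$U - V + (k-l)P \in \Lambda(H)$, as required.

In (3), note that $\sigma.P'$ is an opening of $C'$ for every $\sigma$. So
$\emit(C) \subseteq \cl(P)$ and $\emit(C') \subseteq \cl(\sigma.P')$, and $H$ is
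the set of members of $K_\sigma$ that avoid $\vec a$.

Suppose $C \sim C'$ and $C + U \equiv C' + V$ with $U,V \in \Nat^H$. By
Lemma~\ref{lm:inv}(3), $P + U \equiv \sigma.P' + V$ for some $\sigma$, and so
$C - C' + (U - V) \in S_\sigma$. By Lemma~\ref{lm:sp}, the sets $\emit(C)$ and
$\emit(C')$ have the same species. Hence $\spec(U)$ and $\spec(V)$ are contained
in both $\spec(P)$ and $\spec(\sigma.P')$, and
$$
\spec(P) = \spec(P + U) = \spec(\sigma.P' + V) = \spec(\sigma.P').
$$

Conversely, suppose $\spec(P) = \spec(\sigma.P')$ and
$P - \sigma.P' + w \in \Lambda(K_\sigma)$ with $w \in \Int^H$. Write $w = U - V$
with $U,V \in \Nat^H$. All species of $K_\sigma$ are in $\spec(P)$, so
Corollary~\ref{cor:linear} gives $P + U \equiv \sigma.P' + V$. Restricting
$\vec a$ on both sides, we obtain $C + U \equiv C' + V$. The rank of $C$ is the
greatest rank of a species in $\spec(P)$, and likewise for $C'$, so the two ranks
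are equal. The ranks of $U$ and $V$ are smaller. By Lemma~\ref{lm:inv},
$C \sim C'$, and so $C - C' + w \in \Rel(C,C')$.
\qed
\end{proof}

\begin{example}
The fragment $C_2$ of the introduction has the opening $P_2$, and
$\emit(C_2) = \{a\}$. For both permutations of $x$ and $y$ we have
$K_\sigma = \cl(P_2)$, and $\Lambda(K_\sigma)$ is generated by $2x$, $2y$ and
$x + y + a$. For the identity, $S_\sigma$ consists of the even multiples of $a$.
For the transposition, $P_2 - \sigma.P_2 = x - y$, and $S_\sigma$ consists of the
odd multiples of $a$. So permutations are needed even to compare a fragment with
itself.
\end{example}

\section{Decidability}
\label{sec:dec}

We represent a subgroup of $\Int^d$ by its {\em Hermite basis}. This is its
basis in echelon form in which each pivot $p$ is positive and the entries of the
other basis vectors in the coordinate of that pivot lie in $\{0,\dots,p-1\}$. It
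can be computed from a list of generators in polynomial time, and membership in
the subgroup can then be tested in polynomial time~\cite{kannan79,schrijver86}.
Since we iterate this computation, we need the following explicit form of the
usual bound on its output.

\begin{lemma}
\label{lm:hnf}
If a subgroup of $\Int^d$ is generated by vectors with entries of absolute value
at most $B \geq 1$, then the entries of its Hermite basis have absolute value at
most $d(dB)^{2d}$.
\end{lemma}
\begin{proof}
Let $I$ be the set of pivot coordinates, and let the rows of $A$ be a maximal
linearly independent set of generators. The square submatrix $A_I$ is
invertible, and every minor of $A$ is at most $(dB)^d$ in absolute value. The
product of the pivots is the index in $\Int^I$ of the projection of the subgroup,
so it divides $\det A_I$. Hence, for a basis vector $h$, the entries of $h_I$ are
at most $(dB)^d$. Finally $h = h_I A_I^{-1}A$, and by Cramer's rule the entries
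of $A_I^{-1}A$ are, up to sign, minors of $A$ divided by $\det A_I$.
\qed
\end{proof}

\begin{theorem}
\label{thm:main}
Structural congruence is decidable. For terms $P$ and $Q$ of total length $n$,
whether $P \equiv Q$ can be decided in deterministic time $2^{O(n^2 \log n)}$.
\end{theorem}
\begin{proof}
Equality of processes, that is $\equiv_0$, is decided recursively by
Lemma~\ref{lm:std}. So fragments, openings and closures can be computed. We
define three mutually recursive procedures.
\begin{itemize}
\item $\mathit{Cong}(P,Q)$ decides $P \equiv Q$. It calls
$\mathit{Group}(\cl(P) \cup \cl(Q))$ and checks the two conditions of
Corollary~\ref{cor:linear}.
\item $\mathit{Group}(K)$, for a closed set $K$, returns the relation $\sim$ on
$K$ and the Hermite basis of $\Lambda(K)$. It calls $\mathit{Pair}(C,C')$ for all
$C,C' \in K$ and combines the results by Theorem~\ref{thm:local}.
\item $\mathit{Pair}(C,C')$ decides $C \sim C'$ and returns the Hermite basis of
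the group generated by $\Rel(C,C')$. It follows Lemma~\ref{lm:rel}.
\end{itemize}
We spell out the last procedure. If no case of Lemma~\ref{lm:rel} applies, the
fragments are not akin. In case (1), it calls $\mathit{Cong}$ on the
continuations of each pair of summands with the same prefix, and looks for a
perfect matching. In case (2), it calls $\mathit{Cong}(P,P')$ and
$\mathit{Group}(H)$. In case (3), it calls $\mathit{Group}(K_\sigma)$ for each
$\sigma \in \Sym(\vec a)$, and discards $\sigma$ unless
$\spec(P) = \spec(\sigma.P')$. For each remaining $\sigma$ it computes
$$
M_\sigma = \{\, (t,w) \in \Int \times \Int^H ~:~
t(P - \sigma.P') + w \in \Lambda(K_\sigma) \,\}.
$$
To do so, take the subgroup of $\Int \times \Int^{K_\sigma}$ generated by
$(1,\, \sigma.P' - P)$ and $\{0\} \times \Lambda(K_\sigma)$. Compute its Hermite
basis with the coordinates in $K_\sigma \setminus H$ first, then $t$, then those
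in $H$. The basis vectors that vanish on $K_\sigma \setminus H$ form a basis of
$M_\sigma$. The set $S_\sigma$ is nonempty exactly when $M_\sigma$ has an element
with $t = 1$, that is, when there is a pivot $1$ in the coordinate $t$. In that
case $M_\sigma$ is generated by its elements with $t = 1$, so the group generated
by $S_\sigma$ is the image of $M_\sigma$ under $(t,w) \mapsto t(C - C') + w$. The
procedure reports $C \sim C'$ if some remaining $S_\sigma$ is nonempty, and
returns the sum of the images for those $\sigma$.

By Lemmas~\ref{lm:open} and~\ref{lm:em}, every fragment in a set on which
$\mathit{Pair}(C,C')$ calls $\mathit{Group}$, directly or through
$\mathit{Cong}$, has size less than $\max(\size{C},\size{C'})$. So the recursion
terminates, and the procedures are correct by the results quoted in their
definitions.

It remains to bound the time. We may assume that the input processes have size
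at most $n$. Calls of $\mathit{Pair}$ are then nested at most $n$ deep, all
fragments have size at most $n$, and all closed sets have at most $2n$ members.
One call of $\mathit{Pair}$ leads to $O(n! + n^2)$ calls of $\mathit{Group}$ at
the next level, each of which makes at most $4n^2$ calls of $\mathit{Pair}$. So
there are $2^{O(n^2\log n)}$ calls in all. A test for $\equiv_0$ takes time
$2^{O(n^2\log n)}$ for the same reason: its recursion has depth at most $n$, and
at each level it tries at most $n!$ bijections and $O(n^2)$ pairs of subterms.

At each level of the recursion a vector passes through at most three successive
computations of a Hermite basis, in dimension $O(n)$. By Lemma~\ref{lm:hnf}, this
multiplies the bit length of the entries by at most $n^{O(1)}$, whatever the
number of generators. All integers therefore have $2^{O(n\log n)}$ bits. Each
list of generators has $2^{O(n \log n)}$ members, so the linear algebra within
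one call takes time $2^{O(n\log n)}$.
\qed
\end{proof}

\section{Correspondence with the calculus of Sangiorgi and Walker}
\label{sec:corr}

In the presentation of Sangiorgi and Walker~\cite{sangiorgi01}, a prefix may be
preceded by matches $[a=b]$, and an additional law allows a summand
$[a=a]\alpha.P$ to be replaced by $\alpha.P$. Their monoid laws for choice amount
to reading a sum as a multiset of summands, as we have done. The preceding
sections use only that a prefix is a finite expression with some free names and
an ordered list of binders. So Theorem~\ref{thm:main} holds for $\equiv$ on terms
with these prefixes. Let $\equiv_m$ be the congruence with the additional law,
and let $P^\circ$ be the term obtained from $P$ by repeatedly deleting matches of
the form $[a=a]$ from the head of every prefix.

\begin{lemma}
\label{lm:match}
$P \equiv_m Q$ if and only if $P^\circ \equiv Q^\circ$.
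\end{lemma}
\begin{proof}
We have $P \equiv_m P^\circ$, and $\equiv$ is contained in $\equiv_m$. This gives
one direction. For the other, the relation $P^\circ \equiv Q^\circ$ is a
congruence, and it relates the two sides of the additional law. Since
$\supp(P^\circ) \subseteq \supp(P)$, the translation sends each instance of a law
of Figure~\ref{fig:laws} to an instance of the same law.
\qed
\end{proof}

\begin{corollary}
In the $\pi$-calculus of~\cite{sangiorgi01}, structural congruence and the
one-step reduction relation are decidable.
\end{corollary}
\begin{proof}
The first claim follows from Lemma~\ref{lm:match} and Theorem~\ref{thm:main}. For
the second we use the Harmony Lemma~\cite[Section~1.4]{sangiorgi01}, which states
that $P$ reduces to $Q$ if and only if there is a labelled transition
$P \xrightarrow{\tau} Q'$ with $Q' \equiv_m Q$. In the transition system given
there, the premises of every rule, including the rules for replication, concern
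proper subterms of the process in its conclusion. So, up to the renaming of bound
names, a term has finitely many $\tau$-transitions, output transitions, and input
transitions for a given received name, and these can be listed by recursion on
the term. It remains to test each of the resulting terms $Q'$ against $Q$.
\qed
\end{proof}

\end{document}
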